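\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\UU}{\mathcal U}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\yon}{\mathbf y}
\newcommand{\defeq}{:\equiv}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\cosl}[2]{#1\mathbin{\downarrow}#2}
\newcommand{\csec}[1]{\prod\nolimits^{\mathrm{cocart}}_{#1}}

\title{The synthetic cocartesian Yoneda Lemma\\ via universal elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

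\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Buchholtz--Weinberger's Yoneda Lemma for cocartesian
families in simplicial type theory, starting from the definitions. It uses
neither adjunctions nor associativity of composition, and it shows that the
theorem holds over an arbitrary base type.
\end{abstract}

\section{Introduction}

\subsection{Motivation and overview}

\subsubsection{Directed arrow induction}

In Riehl--Shulman's simplicial type theory~\cite{RS}, the
$(\infty,1)$-categories are the Rezk types, and functors valued in
$(\infty,1)$-categories are presented by cocartesian families. The main theorem
of Buchholtz--Weinberger~\cite[Theorems~7.2.2 and~7.2.3]{BW} is an induction
principle for such families. If $B$ is a Rezk type, $b:B$, and $Q$ is a
cocartesian family over the coslice $\cosl bB$, then evaluation
\[
  \ev_{\id_b}:\Big(\csec{\cosl bB}Q\Big)\longrightarrow Q(\id_b)
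\]
is an equivalence from the cocartesian sections of $Q$ to the fiber over the
identity.

Their proof first constructs a left adjoint right inverse (LARI) to evaluation
on all sections, and then restricts this adjunction to an equivalence. Behind it
stands a calculus of cocartesian arrows: uniqueness, composition, cancelation,
and the comparison with isomorphisms. This calculus is developed by composing
arrows in the total type of the family. It therefore needs total types and
coslices to be categories, which in turn rests on closure properties of
orthogonal maps.

\subsubsection{Cocartesian arrows as universal elements}

We replace this calculus by one characterization. Let $P$ be a cocartesian
family and $u:x\to x'$ an arrow in its base. A dependent arrow $f:d\to_u e$ is
cocartesian if and only if there is \emph{some} family of equivalences
\[
  \hom_{P\,x'}(e,z)\simeq(d\to_u z)\qquad(z:P\,x')
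\]
which sends $\id_e$ to $f$. The equivalences need not be given by composition
with $f$, and there is no naturality to verify. This freedom is what shortens
the proof. The condition is visibly preserved by every fiberwise equivalence,
and a cocartesian arrow provides such an equivalence between the arrows leaving
its target and those leaving its source. So cocartesian arrows compose and
cancel, without any appeal to associativity. The Yoneda Lemma then follows by
cutting one square into two triangles.

\subsection{Contributions}

We prove the dependent and the absolute Yoneda Lemma for cocartesian families
(Theorems~\ref{thm:dep} and~\ref{thm:abs}), as well as the version for bases
with an initial element (Corollary~\ref{cor:initial}). No result of~\cite{BW} is
used, and neither is the discrete Yoneda Lemma of~\cite{RS}. Compared
with~\cite{BW}, the changes are as follows.
\begin{enumerate}
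\item The separate arguments for uniqueness of lifts, composition, cancelation,
  and lifts of identities~\cite[5.1.3, 5.1.8, 5.1.9, 5.2.4]{BW} give way to
  Proposition~\ref{prop:char}. All that we need of them is immediate from it.
\item The LARI adjunction, and the natural isomorphism between endofunctors of
  the type of cocartesian sections~\cite[7.1.2, 7.1.4]{BW}, are not needed. The
  adjunction is of independent interest, and we do not reprove it.
\item We never show that a total type, a coslice, or a type of sections is Segal
  or Rezk, nor that $\id_b$ is initial. Composition occurs only inside a single
  fiber, where we need just one unit law.
\end{enumerate}
As a consequence, the assumption that $B$ be Rezk can be dropped altogether.

\subsection{Structure of the paper}

Section~\ref{sec:expo} fixes notation and lists what we take from~\cite{RS}.
Section~\ref{sec:univ} shows that universal elements over a Rezk type are
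unique. Section~\ref{sec:cocart} applies this to cocartesian arrows, and
Section~\ref{sec:yoneda} proves the Yoneda Lemma.

\subsection{Related work}

The fibrational Yoneda Lemma goes back to Street~\cite{Street}, and was proved
for $\infty$-cosmoses by Riehl--Verity~\cite{RVyon}, \cite[Section~5.7]{RV}. The
closest work to ours is its adaptation to type theory in~\cite{BW}, later
extended to two-sided families by Weinberger~\cite{Wei}. We keep two ideas from
these sources: the inverse to evaluation is cocartesian transport, and its
values are seen to be cocartesian sections by cancelation in a naturality
square~\cite[Proposition~7.1.3]{BW}. For quasi-categories, Lurie derives the
corresponding statement from a theorem on left anodyne maps, which also allows
arbitrary bases~\cite[Tags~035S, 035T]{Ker}.

Our ingredients have well-known antecedents. Lemma~\ref{lem:nat} is the
representable case of the discrete Yoneda Lemma~\cite[Section~9]{RS}, and
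Proposition~\ref{prop:unique} is the usual uniqueness of representing objects.
For identity types, the principle that any fiberwise equivalence suffices for
universality appears in Escard\'o's notes~\cite{Esc}.
Proposition~\ref{prop:char} is a form of the classical fact that in a
cocartesian fibration the locally cocartesian edges are
cocartesian~\cite[Tag~01UE]{Ker}. Locally cocartesian arrows and general base
types also occur in Gratzer--Weinberger--Buchholtz's construction of the
category of categories~\cite{GWB}. The use of connections on coslices comes
from~\cite[Lemma~9.8]{RS}, and directed contractions serve as a criterion for
initial objects in Martini's work~\cite{Mar}. What we add is the use of the
naturality-free characterization in place of the calculus of cocartesian arrows.

Kudasov--Riehl--Weinberger~\cite[Section~7.3]{KRW} point out that formalizing
the proof in~\cite{BW} requires first formalizing at least part of that
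structural theory. Lossin~\cite{Los} has since formalized closure properties of
cocartesian fibrations, using initial sections to simplify the treatment of LARI
adjunctions. The proof below has not been machine-checked.

\section{Exposition of the synthetic setting}\label{sec:expo}

We work in the type theory of~\cite{RS}, with function extensionality for
dependent products and extension types. Elementary facts about equivalences and
contractible types~\cite{HoTT} are used freely. Judgmental equality is written
$\equiv$.

\subsection{Arrows, triangles, and squares}

An \emph{arrow} $u:\hom_B(x,x')$, also written $u:x\to x'$, is a map
$\Delta^1\to B$ with $u(0)\equiv x$ and $u(1)\equiv x'$. The identity $\id_x$ is
the constant map. For a family $P:B\to\UU$, the type $(d\to_u e)$ of
\emph{dependent arrows} consists of the $f:\prod_{t:\Delta^1}P(u(t))$ with
$f(0)\equiv d$ and $f(1)\equiv e$. In particular,
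\begin{equation}\label{eq:vertical}
  (d\to_{\id_x}e)\equiv\hom_{P\,x}(d,e).
\end{equation}

A \emph{triangle} is a map $\alpha$ defined on
$\Delta^2\defeq\{\pair ts\mid s\le t\}$. It \emph{has edges} $(u,v;w)$ if
\[
  \alpha(t,0)\equiv u(t),\qquad \alpha(1,s)\equiv v(s),\qquad
  \alpha(t,t)\equiv w(t).
\]
We write $\hom^2_B(u,v;w)$ for the type of these triangles in $B$, and
$\hom^2_\alpha(f,g;h)$ for the type of triangles in $P$ that lie over $\alpha$
and have edges $(f,g;h)$.

For an arrow $k$, the \emph{connection}~\cite[Proposition~3.5]{RS} is the square
$k(t\wedge s)$, defined to be $k(t)$ for $t\le s$ and $k(s)$ for $s\le t$. It
gives arrows
\[
  k|_t\defeq\lambda s.k(t\wedge s):k(0)\to k(t),
  \qquad\text{with}\quad k|_0\equiv\id_{k(0)},\quad k|_1\equiv k.
\]

\begin{obs}[Cutting a square]\label{obs:square}
Let $g$ be an arrow, and let $\ell_t:d\to g(t)$ be arrows depending on
$t:\Delta^1$, with a fixed source $d$. Put $\delta\defeq\lambda t.\ell_t(t)$.
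Then $\pair ts\mapsto\ell_t(s)$ and $\pair ts\mapsto\ell_s(t)$ are triangles
with edges $(\id_d,\ell_1;\delta)$ and $(\ell_0,g;\delta)$, respectively:
\[
\begin{tikzcd}[sep=large]
  d \ar[r,"\id_d"] \ar[d,"\ell_0"'] \ar[dr,"\delta" description]
    & d \ar[d,"\ell_1"] \\
  g(0) \ar[r,"g"'] & g(1)
\end{tikzcd}
\]
The same holds for dependent arrows. If $\ell_t$ lies over $u_t$, the two
triangles lie over $\pair ts\mapsto u_t(s)$ and $\pair ts\mapsto u_s(t)$.
\end{obs}

\subsection{Segal and Rezk types}

A type $A$ is \emph{Segal} if $\sum_h\hom^2_A(f,g;h)$ is contractible for all
composable arrows $f,g$. The first component of the center is $g\circ f$, so any
triangle with edges $(f,g;h)$ gives a path $g\circ f=h$. For example,
$\pair ts\mapsto g(s)$ gives the unit law $g\circ\id=g$.

An arrow in a Segal type is an \emph{isomorphism} if it has a left and a right
inverse. A Segal type is \emph{Rezk} if the canonical maps
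$(a=z)\to\iso_A(a,z)$ are equivalences. In that case $\sum_z\iso_A(a,z)$ is
contractible. Hence every isomorphism $g:a\to a'$ gives a path
\begin{equation}\label{eq:rezk}
  \pair a{\id_a}=\pair{a'}g\qquad\text{in}\quad\textstyle\sum_{z:A}\hom_A(a,z).
\end{equation}

\section{Universal elements}\label{sec:univ}

\begin{defn}[Universal element]\label{def:univ}
Let $F:A\to\UU$ be any family and $a:A$. An element $f:F\,a$ is \emph{universal}
if it can be equipped with equivalences
\[
  \varphi:\prod_{z:A}\big(\hom_A(a,z)\simeq F\,z\big)
  \qquad\text{and a path}\qquad\varphi_a(\id_a)=f.
\]
\end{defn}

We read this as an untruncated $\Sigma$-type, and never need it to be a
proposition. Composing equivalences gives the following at once.

\begin{obs}[Invariance]\label{obs:inv}
Given $\theta:\prod_{z:A}(F\,z\simeq G\,z)$ and a path $\theta_a(f)=g$, the
element $f$ is universal if and only if $g$ is.
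\end{obs}

\begin{lem}[Maps of representables, cf.~{\cite[Section~9]{RS}}]\label{lem:nat}
Let $A$ be a Segal type and $\psi:\prod_{z:A}(\hom_A(a',z)\to\hom_A(a,z))$. Then
$\psi_z(k)=k\circ\psi_{a'}(\id_{a'})$ for every $k:a'\to z$.
\end{lem}

\begin{proof}
Apply Observation~\ref{obs:square} to $\ell_t\defeq\psi_{k(t)}(k|_t):a\to k(t)$.
Here $\ell_0\equiv\psi_{a'}(\id_{a'})$ and $\ell_1\equiv\psi_z(k)$, so the two
triangles give
$k\circ\psi_{a'}(\id_{a'})=\delta=\psi_z(k)\circ\id_a=\psi_z(k)$.
\end{proof}

\begin{prop}[Uniqueness of universal elements]\label{prop:unique}
Let $A$ be a Rezk type and $F:A\to\UU$ any family. If $f:F\,a$ and $f':F\,a'$
are universal, then $\pair af=\pair{a'}{f'}$ in $\sum_{z:A}F\,z$.
\end{prop}

\begin{proof}
Let $\varphi$ and $\varphi'$ be the equivalences for $f$ and $f'$. The maps
$\psi_z\defeq\varphi_z^{-1}\varphi'_z$ and
$\psi'_z\defeq(\varphi'_z)^{-1}\varphi_z$ are mutually inverse. Put
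\[
  g\defeq\psi_{a'}(\id_{a'}):a\to a',\qquad g'\defeq\psi'_a(\id_a):a'\to a.
\]
By Lemma~\ref{lem:nat}, $g'\circ g=\psi_a(g')=\id_a$ and
$g\circ g'=\psi'_{a'}(g)=\id_{a'}$. So $g$ is an isomorphism,
and~\eqref{eq:rezk} gives $\pair a{\id_a}=\pair{a'}g$. Now apply
$\pair zk\mapsto\pair z{\varphi_z(k)}$ to this path, noting that
$\varphi_a(\id_a)=f$ and $\varphi_{a'}(g)=\varphi'_{a'}(\id_{a'})=f'$.
\end{proof}

\section{Cocartesian families}\label{sec:cocart}

\subsection{Definitions}

Let $B$ be any type and $P:B\to\UU$ a family. In the next definition, $\alpha$
is a triangle in $B$ with edges $(u,v;w)$, and $f:d\to_u e$, $g:e\to_v z$,
$h:d\to_w z$ are dependent arrows.

\begin{defn}[Cocartesian arrows, families, and sections,
{\cite[4.1.1, 4.2.3, 5.1.1, 5.2.2, 5.3.3]{BW}}]\label{def:cocart}\leavevmode
\begin{enumerate}
\item The family $P$ is \emph{inner} if $\sum_h\hom^2_\alpha(f,g;h)$ is
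  contractible for all $\alpha$, $f$, $g$.
\item In an inner family, $f:d\to_u e$ is \emph{cocartesian} if
  $\sum_g\hom^2_\alpha(f,g;h)$ is contractible for all $\alpha$ with first edge
  $u$, all $z$, and all $h$.
\item The family $P$ is \emph{cocartesian} if it is inner, its fibers are Rezk,
  and each $u:x\to x'$ and $d:P\,x$ are assigned an element $u_!d:P\,x'$ and a
  cocartesian arrow $P_!(u,d):d\to_u u_!d$.
\item A section $\sigma:\prod_BP$ is \emph{cocartesian} if
  $\sigma v\defeq\lambda t.\sigma(v(t))$ is a cocartesian arrow for every arrow
  $v$ of $B$. These sections form the type $\csec BP$.
\end{enumerate}
\end{defn}

The first two conditions say that $\Lambda^2_1$-horns, respectively
$\Lambda^2_0$-horns starting with $f$, have contractible types of fillers. We
have listed the missing edge separately, a form that is also given in~\cite{BW}.
Taking $\alpha$ constant shows that the fibers of an inner family are Segal.
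Being a cocartesian arrow or section is a product of contractibility statements,
hence a proposition.

\subsection{Characterization of cocartesian arrows}

\begin{lem}[Equivalences from triangles]\label{lem:triangle}
Let $P:B\to\UU$ be inner, and let $\tau$ be a triangle in $P$ with edges
$(f,g;h)$, lying over a triangle $\alpha$ with edges $(u,v;w)$. If $f:d\to_u e$
is cocartesian, then there are equivalences
\[
  \theta_z:(e\to_v z)\simeq(d\to_w z)\qquad\big(z:P(v(1))\big)
\]
with $\theta_{g(1)}(g)=h$.
\end{lem}

\begin{proof}
For each $z$, consider the two projections
\[
  (e\to_v z)\xleftarrow{\ p\ }\sum_{g',h'}\hom^2_\alpha(f,g';h')
  \xrightarrow{\ q\ }(d\to_w z).
\]
The fibers of $p$ are contractible because $P$ is inner, and those of $q$
because $f$ is cocartesian. So both are equivalences, and we put
$\theta_z\defeq q\,p^{-1}$. For $z\defeq g(1)$, the element
$\langle g,h,\tau\rangle$ is sent to $g$ by $p$ and to $h$ by $q$.
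\end{proof}

For $u:x\to x'$, we call a dependent arrow $f:d\to_u e$ \emph{universal} if it
is a universal element of the family $\lambda z.(d\to_u z):P\,x'\to\UU$.

\begin{prop}[Cocartesian arrows via universality]\label{prop:char}
Let $P$ be a cocartesian family over any type. A dependent arrow $f:d\to_u e$ is
cocartesian if and only if it is universal, and in that case $e=u_!d$.
\end{prop}

\begin{proof}
Suppose $f$ is cocartesian. The triangle $\pair ts\mapsto f(t)$ has edges
$(f,\id_e;f)$ and lies over $\pair ts\mapsto u(t)$. By Lemma~\ref{lem:triangle}
and~\eqref{eq:vertical}, there are equivalences
$\hom_{P\,x'}(e,z)\simeq(d\to_u z)$ sending $\id_e$ to $f$. So $f$ is universal.

Suppose $f$ is universal. By the first part, so is $P_!(u,d)$. Since $P\,x'$ is
Rezk, Proposition~\ref{prop:unique} gives
$\pair ef=\pair{u_!d}{P_!(u,d)}$. Hence $e=u_!d$, and transport along this path
of pairs shows that $f$ is cocartesian.
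\end{proof}

\begin{cor}[Identities, composition, and cancelation]\label{cor:closure}
In a cocartesian family over any type:
\begin{enumerate}
\item\label{it:id} For $d:P\,x$, the arrow $\id_d$ is cocartesian, and
  $(\id_x)_!d=d$.
\item\label{it:tri} If a triangle has edges $(f,g;h)$ and $f$ is cocartesian,
  then $g$ is cocartesian if and only if $h$ is.
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition~\ref{prop:char} it suffices to check universality. For~(1), take
each $\varphi_z$ to be the identity map, using~\eqref{eq:vertical}. For~(2),
apply Observation~\ref{obs:inv} to the equivalences of
Lemma~\ref{lem:triangle}.
\end{proof}

\section{Yoneda Lemma for cocartesian families}\label{sec:yoneda}

\subsection{Cocartesian sections from directed contractions}

\begin{defn}[Directed contraction]
A \emph{directed contraction} of a type $B$ onto $b:B$ is a family of arrows
$c:\prod_{x:B}\hom_B(b,x)$ together with a path $c_b=\id_b$.
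\end{defn}

\begin{prop}[Evaluation at the center]\label{prop:ev}
Let $B$ be any type with a directed contraction $c$ onto $b$, and let
$P:B\to\UU$ be a cocartesian family. Then
\[
  \ev_b:\Big(\csec BP\Big)\longrightarrow P\,b
\]
is an equivalence, with inverse $\yon\,d\defeq\lambda x.(c_x)_!d$.
\end{prop}

\begin{proof}
We first show that $\yon\,d$ is a cocartesian section. Given an arrow $v$ of
$B$, apply Observation~\ref{obs:square} to the cocartesian arrows
\[
  \ell_t\defeq P_!(c_{v(t)},d):d\to_{c_{v(t)}}(\yon\,d)(v(t)).
\]
This yields triangles with edges $(\id_d,\ell_1;\delta)$ and
$(\ell_0,(\yon\,d)v;\delta)$. By Corollary~\ref{cor:closure}, the first shows
that $\delta$ is cocartesian, and then the second shows that $(\yon\,d)v$ is.

Next, $(\yon\,d)(b)\equiv(c_b)_!d=(\id_b)_!d=d$ by
Corollary~\ref{cor:closure}(1).

Finally, let $\sigma$ be a cocartesian section. For each $x:B$, the arrow
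$\sigma c_x:\sigma(b)\to_{c_x}\sigma(x)$ is cocartesian, so
$\sigma(x)=(c_x)_!\,\sigma(b)$ by Proposition~\ref{prop:char}. Function
extensionality gives $\sigma=\yon(\sigma(b))$. This is also a path in
$\csec BP$, because being a cocartesian section is a proposition.
\end{proof}

\begin{cor}[Initial elements, cf.~{\cite[Proposition~7.1.4]{BW}}]
\label{cor:initial}
Let $B$ be any type and $b:B$ an initial element, meaning that each
$\hom_B(b,x)$ is contractible. For every cocartesian family $P:B\to\UU$, the map
$\ev_b:(\csec BP)\to P\,b$ is an equivalence.
\end{cor}

\begin{proof}
Let $c_x$ be the center of $\hom_B(b,x)$. Then $c_b=\id_b$, since $\hom_B(b,b)$
is contractible.
\end{proof}

\subsection{Dependent and absolute Yoneda Lemma}

We present the coslice as $\cosl bB\defeq\sum_{x:B}\hom_B(b,x)$, with codomain
projection $\partial_1:\cosl bB\to B$. We abbreviate its element
$\pair b{\id_b}$ to $\id_b$.

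\begin{thm}[Dependent Yoneda Lemma, cf.~{\cite[Theorem~7.2.2]{BW}}]
\label{thm:dep}
For any type $B$, any $b:B$, and any cocartesian family $Q:\cosl bB\to\UU$, the
map
\[
  \ev_{\id_b}:\Big(\csec{\cosl bB}Q\Big)\longrightarrow Q(\id_b)
\]
is an equivalence.
\end{thm}

\begin{proof}
The formula $c_{\pair xu}\defeq\lambda t.\pair{u(t)}{u|_t}$ defines an arrow
from $\pair b{\id_b}$ to $\pair xu$ in $\cosl bB$. It is constant for
$\pair xu\equiv\pair b{\id_b}$. So $c$ is a directed contraction, and
Proposition~\ref{prop:ev} applies.
\end{proof}

\begin{thm}[Yoneda Lemma, cf.~{\cite[Theorem~7.2.3]{BW}}]\label{thm:abs}
For any type $B$, any $b:B$, and any cocartesian family $P:B\to\UU$, the map
\[
  \ev_{\id_b}:\Big(\csec{\cosl bB}\partial_1^*P\Big)\longrightarrow P\,b
\]
is an equivalence, with inverse $d\mapsto\lambda\pair xu.u_!d$.
\end{thm}

\begin{proof}
Every fiber of $\partial_1^*P\defeq P\circ\partial_1$ is a fiber of $P$, and a
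triangle in $\partial_1^*P$ over $\alpha$ is by definition a triangle in $P$
over $\partial_1\circ\alpha$. Hence $\partial_1^*P$ is inner with Rezk fibers,
and $P_!(\partial_1\circ v,d)$ is a cocartesian lift of $v$ in $\partial_1^*P$.
Thus Theorem~\ref{thm:dep} applies. The formula for the inverse follows from
$\partial_1\circ c_{\pair xu}\equiv u$.
\end{proof}

\begin{rem}
In Theorem~\ref{thm:abs}, it does not matter whether a section is asked to send
arrows to cocartesian arrows of $\partial_1^*P$ or of $P$. By
Proposition~\ref{prop:char}, both conditions amount to universality for the same
family $\lambda z.(d\to_{\partial_1\circ v}z)$.
\end{rem}

\end{document}
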